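# A short proof of normal approximation for surface order statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sum of stabilizing scores over a Poisson process in the unit cube, where only the points near a fixed surface contribute appreciably. Yukich (2015) bounded the Kolmogorov distance between such a sum and the normal law. We give a short proof of this bound, with a smaller power of the logarithm. The only results quoted are the Mecke formula, the Efron–Stein inequality and Esseen's smoothing inequality. The key step shows that the characteristic function keeps its Gaussian decay when a local random factor is inserted in the expectation. We also prove the accompanying law of large numbers and variance asymptotics, and we show by examples where the printed statements need correction.

## 1. Main results

### 1.1. Introduction

Fix $d\ge2$, a bounded probability density $\kappa$ on $[0,1]^d$ and a nonempty closed set $\mathcal M\subset[0,1]^d$. For $\lambda\ge2$, let $\mathcal P_\lambda$ be a Poisson process of intensity $\lambda\kappa$. Yukich [20] studied the statistic

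$$H_\lambda:=\sum_{x\in\mathcal P_\lambda}\xi\big(\lambda^{1/d}x,\lambda^{1/d}\mathcal P_\lambda,\lambda^{1/d}\mathcal M\big),\tag{1.1}$$

where the score $\xi$ is negligible far from its third argument. Examples are the error of the Poisson–Voronoi volume estimator and the number of maximal points of a sample. The main result of [20], its Theorem 1.3, is a rate of normal convergence under moments of order $p>q$, where $q\in(2,3]$. Its Theorems 1.1 and 1.2 give the first and second order asymptotics.

The known proofs of such rates follow two routes.

- The first, used in [1, 14, 20], cuts space into cubes of logarithmic size and applies a Berry–Esseen theorem for dependency graphs. In [14, 20] that theorem is due to Chen and Shao [3]. The shortest proof of it that we know is the recent one of Janisch [7]. It combines a smoothed Stein equation, an inequality for adjacent pairs and an induction on the number of summands. The Fourier argument of [8] gives a slower rate for unbounded summands.
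- The second uses the Malliavin–Stein method [11]. It removes the logarithms when the scores have more than four moments [10, 19]. With fewer moments it gives a slower Kolmogorov rate [18].

We keep the cubes, but use the fact that the block sums are functions of *independent* configurations. For a standardized sum $W$ of this kind and any local random variable $V$, we show that

$$|\mathbb E[Ve^{itW}]|\le C\,\mathbb E|V|\,e^{-ct^2}\tag{1.2}$$

over the whole range of $t$ needed for a Berry–Esseen bound. If $\phi$ is the characteristic function of $W$, then $\phi'(t)+t\phi(t)$ is a sum of expectations of this form, and one integration finishes the argument. There is no Stein equation to solve, no estimate of probabilities of short intervals, and no induction.

The differential equation for $\phi$ and the expansion over two nested neighborhoods go back to Stein [16] and Tikhomirov [17]. Conditioning in order to factorize a characteristic function is an idea used by Götze and Hipp [6] and by Jirak [9]. What we add is that the Efron–Stein inequality turns the single assumption $\operatorname{Var}W=1$ into (1.2).

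The proof of the main result, Theorem 1.3, consists of Lemma 3.1 and Section 5. The rest of Sections 3 and 4 concerns Theorems 1.1 and 1.2. It follows the coupling and second moment methods of [2, 13, 15, 20], with an average over $\mathcal M$ in place of curvilinear coordinates.

### 1.2. General results

The score $\xi(x,\mathcal X,\mathcal M)$ is Borel, real valued and invariant under simultaneous translation of its arguments. The point $x$ is always understood to be added to the finite set $\mathcal X$. We work in dilated coordinates and put

$$\ell:=\lambda^{1/d},\qquad D:=[0,\ell]^d,\qquad \eta:=\ell\mathcal P_\lambda,\qquad \delta(x):=\operatorname{dist}(x,\ell\mathcal M).$$

The intensity of $\eta$ is $\kappa_\ell(x):=\kappa(x/\ell)$, taken to be zero off $D$. We drop the third argument of $\xi$ when it is $\ell\mathcal M$, so that $H_\lambda=\sum_{x\in\eta}\xi(x,\eta)$. Balls $B_r(x)$ are closed. Constants $C,c\in(0,\infty)$ never depend on $\lambda$.

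The following conditions are those of [20]. The score is *exponentially stabilizing* if each $x\in D$ has a random radius $R(x)$ such that

$$\xi(x,\mathcal X)=\xi(x,\eta)\ \text{ whenever $\mathcal X$ and $\eta$ agree on }B_{R(x)}(x),\qquad P[R(x)>t]\le Ce^{-ct}.\tag{1.3}$$

It satisfies the *$p$ moment condition* if there is a bounded Borel function $g_p$ on $[0,\infty)$ such that

$$\|\xi(x,\eta\cup z)\|_p\le g_p(\delta(x))\tag{1.4}$$

for all $\lambda$, almost all $x\in D$, and every $z$ that is a point or the empty set. The function $G^{\xi,p}$ of [20] is $g_p^p$. The score *decays exponentially* if $g_p(u)\le Ce^{-cu}$.

Two more conditions enter only in Theorems 1.1 and 1.2. Let $\mathcal H_\tau$ be a homogeneous Poisson process of intensity $\tau$. The score is *homogeneously stabilizing* if, for each $\tau>0$ and each hyperplane $\mathbb H$, there is an a.s. finite $R$ such that $\xi(0,\mathcal X,\mathbb H)$ takes the same value for all $\mathcal X$ agreeing with $\mathcal H_\tau$ on $B_R(0)$. This value defines $\xi(0,\mathcal H_\tau,\mathbb H)$.

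Let $\mathbb M_2(d)$ be the class of compact orientable $C^2$ hypersurfaces in $[0,1]^d$, with or without boundary, that meet the boundary of the cube in a set of zero surface measure. For $y\in\mathcal M\in\mathbb M_2(d)$, let $n_y$ be the unit normal and $\mathbb H_y:=n_y^\perp$. The score is *well approximated on half-spaces* if, for all $y\in\mathcal M$ and $w\in\mathbb R^d$,

$$\lim_{\lambda\to\infty}\mathbb E\big|\xi(w,\eta-\ell y,\ell(\mathcal M-y))-\xi(w,\eta-\ell y,\mathbb H_y)\big|=0.\tag{1.5}$$

Write $\xi_y(w,\mathcal X):=\xi(w,\mathcal X,\mathbb H_y)$. With $\tau=\kappa(y)$, put

$$c_y(w,w'):=\mathbb E[\xi_y(w,\mathcal H_\tau\cup w')\,\xi_y(w',\mathcal H_\tau\cup w)]-\mathbb E\xi_y(w,\mathcal H_\tau)\,\mathbb E\xi_y(w',\mathcal H_\tau).$$

With $dy$ denoting surface measure, define

$$\mu(\xi,\mathcal M):=\int_{\mathcal M}\int_{\mathbb R}\kappa(y)\,\mathbb E\xi_y(un_y,\mathcal H_{\kappa(y)})\,du\,dy,$$

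$$\sigma^2(\xi,\mathcal M):=\mu(\xi^2,\mathcal M)+\int_{\mathcal M}\int_{\mathbb R}\int_{\mathbb R^d}\kappa(y)^2c_y(un_y,w')\,dw'\,du\,dy.$$

The integrands are zero where $\kappa(y)=0$. In the next two theorems we assume that $\mathcal M\in\mathbb M_2(d)$, that $\kappa$ is continuous at the points of $\mathcal M$, and that $\xi$ is homogeneously stabilizing and satisfies (1.5).

**Theorem 1.1** (Weak law of large numbers). *Suppose that (1.4) holds for some $p>1$, and also for the exponent $1$ with $g_1$ integrable. Then $\lambda^{-(d-1)/d}H_\lambda\to\mu(\xi,\mathcal M)$ in $L^1$. If $g_p$ is integrable, the convergence holds in $L^s$ for every $s<p$.*

**Theorem 1.2** (Variance asymptotics). *Suppose that (1.3) holds, and that (1.4) holds for some $p>2$ with $g_p^2$ integrable. Then*

$$\lambda^{-(d-1)/d}\operatorname{Var}H_\lambda\to\sigma^2(\xi,\mathcal M)\in[0,\infty).$$

The main theorem needs no smoothness of $\mathcal M$ or $\kappa$. Let $\Phi$ be the standard normal distribution function. When $\operatorname{Var}H_\lambda>0$, put

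$$d_\lambda:=\sup_{t\in\mathbb R}\Big|P\Big[\frac{H_\lambda-\mathbb EH_\lambda}{\sqrt{\operatorname{Var}H_\lambda}}\le t\Big]-\Phi(t)\Big|.$$

**Theorem 1.3** (Rate of convergence to the normal). *Let $q\in(2,3]$. Suppose that (1.3) holds and that (1.4) holds for some $p>q$. Then, for every nonempty closed $\mathcal M\subset[0,1]^d$ and all $\lambda\ge2$,*

$$d_\lambda\le C(\log\lambda)^{d(q-1)}(\operatorname{Var}H_\lambda)^{-q/2}\int_Dg_p(\delta(x))^q\kappa_\ell(x)\,dx.\tag{1.6}$$

*Here $C$ depends only on $d,p,q,\|\kappa\|_\infty$ and the constants in (1.3). If in addition $\xi$ decays exponentially and*

$$\int_{\operatorname{dist}(x,\mathcal M)\le s}\kappa(x)\,dx\le Cs,\qquad s>0,\tag{1.7}$$

*then*

$$d_\lambda\le C(\log\lambda)^{d(q-1)}\lambda^{(d-1)/d}(\operatorname{Var}H_\lambda)^{-q/2}.\tag{1.8}$$

**Remarks.** (i) (*Comparison with [20].*) The bound in [20] is (1.8) with the larger exponent $dq+1$. If $p>3$ and Theorem 1.2 gives $\sigma^2(\xi,\mathcal M)>0$, then (1.8) yields the rate $(\log\lambda)^{2d}\lambda^{-(d-1)/(2d)}$.

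(ii) (*The condition on $\mathcal M$.*) In [20], $\mathcal M$ is only assumed to have finite $(d-1)$-dimensional Hausdorff measure. The count of cubes in the proof there presupposes (1.7), and Example 2.1 shows that the printed bound can fail without it. Condition (1.7) holds whenever $\mathcal M$ has finite upper Minkowski content, which is the hypothesis used in [10]. The bound (1.6) covers all closed sets.

(iii) (*Integrability.*) Theorems 1.1 and 1.2 of [20] ask only that $g_p^p$ be integrable, and the first is stated with convergence in $L^p$. Examples 2.2 and 2.3 show that both points need correction. All our integrability conditions hold under exponential decay.

(iv) (*Comparison with [7].*) Janisch's theorem applies to arbitrary dependency graphs and is sharp in the degree, so it is more general than our Section 5.1. It could replace that section and would give the same logarithm. The gain from (1.2) is in the simplicity of the proof.

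## 2. Examples

Throughout this section $\kappa\equiv1$.

**Example 2.1** (Finite Hausdorff measure is not enough). Let $E:=\{0\}\cup\{j^{-1/d}:j\ge1\}$. Let $\mathcal M$ be the union of the countable compact set $E^d$ and a flat $(d-1)$-dimensional disc inside the cube. The $s$-neighborhood of $E$ contains $[0,cs^{1/(d+1)}]$. Hence

$$v:=\operatorname{Vol}\{x\in D:\delta(x)\le1\}\ge c\lambda^{d/(d+1)}.$$

Take $\xi=\mathbf 1(\delta\le1)$. Then $H_\lambda$ is Poisson with mean $v$. It has an atom of order $v^{-1/2}$, so $d_\lambda\ge cv^{-1/2}$. The bound printed in [20] for $q=3$ is $C(\log\lambda)^{3d+1}\lambda^{(d-1)/d}v^{-3/2}$, which is $o(v^{-1/2})$.

**Example 2.2** (Integrability of $g_p^p$ is not enough). Let $\mathcal M$ be a sphere and $\xi=(1+\delta)^{-\alpha}$. Both stabilization conditions and (1.5) hold. For $\alpha=1$ and $p>1$, the function $g_p^p$ is integrable but $\mu(\xi,\mathcal M)=\infty$. For $\alpha=1/2$ and $p>2$, it is integrable but $\sigma^2(\xi,\mathcal M)=\infty$.

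**Example 2.3** (The endpoint $s=p$). Let $\mathcal M$ be the sphere inscribed in the cube. Let $\xi$ vanish unless its third argument is a sphere $S$. If $S$ has diameter $b$, put

$$\xi(x,\mathcal X,S):=\pi_b^{-1/p}\,\mathbf 1\big(\operatorname{dist}(x,S)\le1,\ \operatorname{card}\mathcal X\le b^d/2\big),\qquad \pi_b:=P[\mathrm{Poisson}(b^d)\le b^d/2].$$

The hypotheses of Theorem 1.1 hold with $g_p=\mathbf 1_{[0,1]}$, and $\mu(\xi,\mathcal M)=0$. Conditionally on $\operatorname{card}\eta\le\lambda/2$, the mean number of points with $\delta\le1$ is still of order $\ell^{d-1}$. Thus $\|H_\lambda\|_p\ge c\ell^{d-1}$ for large $\lambda$.

## 3. Auxiliary results

The Mecke formula [12, Theorem 4.1] states that, for a Poisson process $\Pi$ with $\sigma$-finite intensity measure $\nu$ and measurable $h\ge0$,

$$\mathbb E\sum_{x\in\Pi}h(x,\Pi)=\int\mathbb Eh(x,\Pi\cup x)\,\nu(dx).$$

Our first lemma is a variant of [14, Lemma 4.3].

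**Lemma 3.1.** *Assume (1.4) and let $1\le s<p$. For every Borel set $A\subset D$,*

$$\mathbb E\Big(\sum_{x\in\eta\cap A}|\xi(x,\eta)|\Big)^s\le C(1+\operatorname{Vol}A)^{s-1}\int_Ag_p(\delta(x))^s\kappa_\ell(x)\,dx,$$

*where $C$ depends only on $s$, $p$ and $\|\kappa\|_\infty$.*

*Proof.* Put $N:=\operatorname{card}(\eta\cap A)$. By convexity and the Mecke formula, the left side is at most

$$\mathbb E\Big[N^{s-1}\sum_{x\in\eta\cap A}|\xi(x,\eta)|^s\Big]=\int_A\mathbb E\big[(N+1)^{s-1}|\xi(x,\eta)|^s\big]\kappa_\ell(x)\,dx.$$

Apply Hölder's inequality with exponents $p/(p-s)$ and $p/s$. Then use the Poisson moment bound $\|N+1\|_m\le C_m(1+\mathbb EN)$. ∎

The other three lemmas are not used for Theorem 1.3. Two applications of the Mecke formula give

$$\operatorname{Var}H_\lambda=\int\mathbb E\xi(x,\eta)^2\kappa_\ell(x)\,dx+\iint c^{\ell}(x,x')\kappa_\ell(x)\kappa_\ell(x')\,dx\,dx',\tag{3.1}$$

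where

$$c^\ell(x,x'):=\mathbb E[\xi(x,\eta\cup x')\xi(x',\eta\cup x)]-\mathbb E\xi(x,\eta)\,\mathbb E\xi(x',\eta).$$

**Lemma 3.2.** *Assume (1.3), and (1.4) with $p>2$. Then for almost all $x,x'\in D$,*

$$|c^\ell(x,x')|\le Cg_p(\delta(x))\,g_p(\delta(x'))\,e^{-c|x-x'|}.$$

*Proof.* Take an independent copy of $\eta$, and exchange the points of the two processes in the half-space of points nearer to $x'$ than to $x$. This produces independent copies $\eta_1,\eta_2$ of $\eta$, which agree with $\eta$ on the side of $x$ and of $x'$ respectively. Thus $c^\ell(x,x')$ is the mean of

$$\xi(x,\eta\cup x')\xi(x',\eta\cup x)-\xi(x,\eta_1)\xi(x',\eta_2).$$

This variable has $L^{p/2}$ norm at most $2g_p(\delta(x))g_p(\delta(x'))$. It vanishes unless $R(x)$ or $R(x')$ exceeds $|x-x'|/3$. Hölder's inequality concludes the proof. ∎

**Lemma 3.3.** *Assume the hypotheses stated before Theorem 1.1. Let $y\in\mathcal M$ be interior to the cube, with $\tau:=\kappa(y)>0$. One can couple $\eta-\ell y$ and $\mathcal H_\tau$ so that they agree on each fixed ball with probability tending to one and, for every $w$,*

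(a) *$\xi(\ell y+w,\eta)\to\xi_y(w,\mathcal H_\tau)$ in probability;*

(b) *$\xi(\ell y+w,\eta\cup(\ell y+w'))\to\xi_y(w,\mathcal H_\tau\cup w')$ in $P\otimes dw'$ measure on every ball.*

*Proof.* Let $\Pi$ be a unit rate Poisson process on $\mathbb R^d\times[0,\infty)$. Obtain $\eta-\ell y$ and $\mathcal H_\tau$ by projecting the points of $\Pi$ below the graphs of $\kappa(y+\cdot/\ell)$ and of the constant $\tau$. Continuity of $\kappa$ at $y$ gives the agreement on balls. By homogeneous stabilization, $\xi_y(w,\eta-\ell y)=\xi_y(w,\mathcal H_\tau)$ with probability tending to one. Now (1.5) gives (a).

Fix a ball $B$ and $\varepsilon>0$. Let $A_\ell$ be the event that the two sides of (a) differ by more than $\varepsilon$. For large $\ell$, a point of $\Pi$ in $B\times[0,\tau/2]$ contributes to both processes. By the Mecke formula, the $P\otimes dw'$ measure of the set where $w'\in B$ and the two sides of (b) differ by more than $\varepsilon$ equals

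$$(2/\tau)\,\mathbb E\big[\operatorname{card}(\Pi\cap(B\times[0,\tau/2]))\,\mathbf 1(A_\ell)\big].$$

This tends to zero by (a). ∎

**Lemma 3.4.** *Let $\mathcal M\in\mathbb M_2(d)$.*

(a) *For Borel $h\ge0$, we have $\int_Dh(\delta(x))\,dx\le C\ell^{d-1}\int_0^\infty h(u)\,du$.*

(b) *For each $r>0$ there are kernels $0\le a_\ell(y,w)\le C_r\mathbf 1(|w|\le2r)$ such that, for bounded Borel $F$,*

$$\ell^{1-d}\int_{\delta\le r}F(x)\,dx=\int_{\mathcal M}\int a_\ell(y,w)F(\ell y+w)\,dw\,dy.$$

(c) *Let the functions $F_\ell$ be uniformly bounded, and suppose that $F_\ell(\ell y+w)\to f(y,w\cdot n_y)$ in $L^1_{\rm loc}(dw)$ for almost all $y$. If*

$$\lim_{r\to\infty}\limsup_{\ell\to\infty}\ell^{1-d}\int_{\delta>r}|F_\ell|=0,$$

*then $f$ is integrable and $\ell^{1-d}\int F_\ell\to\int_{\mathcal M}\int_{\mathbb R}f(y,u)\,du\,dy$.*

*Proof.* (a) A point of the cube at distance $t$ from $\mathcal M$ has the form $y+tv$. Here either $y\in\mathcal M$ and $v=\pm n_y$, or $y$ lies in the boundary of $\mathcal M$ and $v$ is a unit vector normal to that boundary. In both cases $(y,v)$ ranges over a compact $(d-1)$-dimensional $C^1$ manifold, and $(y,v,t)\mapsto y+tv$ is Lipschitz for $t\le\sqrt d$. So the points of the cube whose distance to $\mathcal M$ lies in a Borel set $A$ have volume at most $C\operatorname{Vol}_1(A)$. Now dilate.

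(b) Put

$$a_\ell(y,w):=\frac{\mathbf 1(|w|\le2r,\ \delta(\ell y+w)\le r)}{\operatorname{Vol}_{d-1}(\ell\mathcal M\cap B_{2r}(\ell y+w))}.$$

When the numerator is nonzero, the ball in the denominator contains a ball of radius $r$ centered on $\ell\mathcal M$. The denominator is then at least some $c_r>0$. By construction,

$$\ell^{d-1}\int_{\mathcal M}a_\ell(y,x-\ell y)\,dy=\mathbf 1(\delta(x)\le r),$$

and Fubini's theorem gives (b).

(c) If $y$ is not a boundary point of $\mathcal M$, then $\ell(\mathcal M-y)\to\mathbb H_y$ locally in $C^1$. So for almost all $w$,

$$a_\ell(y,w)\to\frac{\mathbf 1(|w|\le2r,\ |w\cdot n_y|\le r)}{\operatorname{Vol}_{d-1}(\mathbb H_y\cap B_{2r}(w))}.$$

This limit has integral one over each hyperplane $\{w\cdot n_y=u\}$ with $|u|\le r$. By (b) and bounded convergence,

$$\ell^{1-d}\int_{\delta\le r}F_\ell\to\int_{\mathcal M}\int_{-r}^rf(y,u)\,du\,dy.$$

The same holds for $|F_\ell|$ and $|f|$, which shows that $f$ is integrable. Let $r\to\infty$. ∎

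## 4. Proofs of Theorems 1.1–1.2

We take limits along an arbitrary sequence $\ell\to\infty$, so the null sets in (1.4) cause no difficulty. If $\kappa(y)=0$, then $\kappa_\ell(\ell y+\cdot)\to0$ locally uniformly, and the local limits below are trivially zero. For almost every other $y$, Lemma 3.3 applies.

*Proof of Theorem 1.1.* Apply Lemma 3.4(c) to $F_\ell(x):=\kappa_\ell(x)\mathbb E\xi(x,\eta)$. The local convergence follows from Lemma 3.3(a), since $p>1$ gives uniform integrability. The limit depends on $w$ only through $w\cdot n_y$, by translation invariance. The tail condition follows from Lemma 3.4(a) and the integrability of $g_1$. Hence $\ell^{1-d}\mathbb EH_\lambda\to\mu(\xi,\mathcal M)$.

To control the fluctuations, integrate out the points outside $B_L(x)$ and define

$$\xi^L(x,\eta):=\mathbb E\big[\xi(x,\eta)\mathbf 1(|\xi(x,\eta)|\le L)\,\big|\,\eta\cap B_L(x)\big],\qquad e_L(x):=\mathbb E|\xi(x,\eta)-\xi^L(x,\eta)|.$$

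The functions $e_L$ are uniformly bounded. For every bounded function $\psi$ of $\eta\cap B_L(x)$,

$$e_L(x)\le2\,\mathbb E|\xi(x,\eta)-\psi|+CL^{1-p}.$$

By martingale convergence, $\xi_y(w,\mathcal H_\tau)$ is an $L^1$ limit of bounded functions of $\mathcal H_\tau\cap B_L(w)$ as $L\to\infty$. Lemma 3.3 therefore gives $\lim_L\limsup_\ell(\kappa_\ell e_L)(\ell y+w)=0$ for almost all $(y,w)$. By Lemma 3.4(b), for each $r$,

$$\lim_{L\to\infty}\limsup_{\ell\to\infty}\ell^{1-d}\int_{\delta\le r}\kappa_\ell e_L=0.\tag{4.1}$$

Let $H'$ be the sum of $\xi^L(x,\eta)$ over the points of $\eta$ with $\delta(x)\le r$. These scores are bounded and have range $L$. So (3.1) and Lemma 3.4(a) give $\operatorname{Var}H'\le C_{r,L}\ell^{d-1}$. The Mecke formula gives

$$\mathbb E|H_\lambda-\mathbb EH_\lambda|\le2\int_{\delta\le r}\kappa_\ell e_L+C\ell^{d-1}\int_r^\infty g_1+\sqrt{\operatorname{Var}H'}.$$

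Divide by $\ell^{d-1}$ and let $\ell$, $L$, $r$ tend to infinity in this order. By (4.1), this proves $L^1$ convergence.

Now suppose that $g_p$ is integrable and $s<p$. Apply Lemma 3.1 to the sets $A_j:=\{x\in D:2^{-j-1}<g_p(\delta(x))/\|g_p\|_\infty\le2^{-j}\}$. Together with Lemma 3.4(a), this gives

$$\|H_\lambda\|_s\le C\sum_{j\ge0}2^{-j}(1+\operatorname{Vol}A_j)\le C\ell^{d-1}.$$

Convergence in $L^1$ and boundedness in every $L^s$ with $s<p$ imply convergence in each of these spaces. ∎

*Proof of Theorem 1.2.* By (3.1), $\operatorname{Var}H_\lambda=\int F_\ell$, where

$$F_\ell(x):=\kappa_\ell(x)\mathbb E\xi(x,\eta)^2+\kappa_\ell(x)\int c^\ell(x,x')\kappa_\ell(x')\,dx'.$$

By Lemma 3.2, the $F_\ell$ are uniformly bounded. The same lemma, the inequalities of Cauchy–Schwarz and Young, and Lemma 3.4(a) give

$$\int_{\delta>r}|F_\ell|\le C\Big(\int_{D\cap\{\delta>r\}}g_p(\delta)^2\Big)^{1/2}\Big(\int_Dg_p(\delta)^2\Big)^{1/2}\le C\ell^{d-1}\Big(\int_r^\infty g_p^2\Big)^{1/2}.$$

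Fix a ball $B$. By Lemma 3.3, each score appearing in $c^\ell(\ell y+w,\ell y+w')$ converges in $P\otimes dw\otimes dw'$ measure for $w,w'\in B$. These scores are bounded in $L^p$ with $p>2$, so they converge in $L^2$. Hence $c^\ell(\ell y+\cdot,\ell y+\cdot)\to c_y$ in $L^1(B\times B)$. Lemma 3.2 controls large $|w-w'|$ uniformly. With $\tau=\kappa(y)$, we obtain

$$F_\ell(\ell y+w)\to\tau\,\mathbb E\xi_y(w,\mathcal H_\tau)^2+\tau^2\int c_y(w,w')\,dw'\qquad\text{in }L^1_{\rm loc}(dw).$$

The limit depends on $w$ only through $w\cdot n_y$, so Lemma 3.4(c) gives the result. The same argument with $|c^\ell|$ in place of $c^\ell$ shows that the integrals defining $\sigma^2(\xi,\mathcal M)$ converge absolutely. ∎

## 5. Proof of Theorem 1.3

We use two classical inequalities.

*The Efron–Stein inequality* [4]. Let $W$ be a square integrable function of finitely many independent variables. Obtain $W^{(j)}$ by replacing the $j$th variable with an independent copy. Then

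$$\operatorname{Var}W\le\tfrac12\sum_j\mathbb E(W-W^{(j)})^2.$$

*Esseen's smoothing inequality* [5, Section XVI.3]. For a centered random variable $W$ and $T>0$,

$$\sup_x|P[W\le x]-\Phi(x)|\le\frac1\pi\int_{-T}^T\frac{|\mathbb Ee^{itW}-e^{-t^2/2}|}{|t|}\,dt+\frac4T.\tag{5.1}$$

### 5.1. Sums of local functions

Let $(\omega_j)_{j\in\mathbb Z^d}$ be independent random elements, and give $\mathbb Z^d$ the maximum norm. A random variable *has range $r$ at $j$* if it is a function of $(\omega_k)_{|k-j|\le r}$.

Let $X_j$ be centered with range $1$ at $j$, and let all but finitely many $X_j$ be zero. Suppose that

$$W:=\sum_jX_j,\qquad\mathbb EW^2=1,\qquad\sum_j\mathbb E|X_j|^q\le\gamma.$$

Put $\Sigma_j:=\sum_{|k-j|\le4}|X_k|$. By convexity,

$$\sum_j\mathbb E\Sigma_j^q\le9^{dq}\gamma\le9^{3d}\gamma.\tag{5.2}$$

Set $c_0:=9^{-3d}/16$ and $c_1:=5^{-d}/4$. In this subsection $C$ depends only on $d$.

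**Lemma 5.1.** *Let $V$ be an integrable complex random variable with range $5$ at some site $m$. If $\gamma|t|^{q-2}\le c_0$, then*

$$|\mathbb E[Ve^{itW}]|\le C\,\mathbb E|V|\,e^{-c_1t^2}.$$

*Proof.* Let $U_j:=\sum_{|k-j|\le1}X_k$. This sum contains every term of $W$ that involves $\omega_j$, and it has range $2$ at $j$. Write $\mathbb E_j$ for integration over $\omega_j$ alone, and put

$$\psi_j:=|\mathbb E_je^{itU_j}|,\qquad\Delta_j:=W-W^{(j)},\qquad a_j:=\mathbb E\big[\tfrac12(t\Delta_j)^2-|t\Delta_j|^q\big].$$

Note that $a_j\le1/2$. Since $\Delta_j=U_j-U_j^{(j)}$ and $\cos x\le1-x^2/2+|x|^q$ for all real $x$,

$$(\mathbb E\psi_j)^2\le\mathbb E\psi_j^2=\mathbb E\cos(t\Delta_j)\le1-a_j\le e^{-a_j}.\tag{5.3}$$

Also $\mathbb E|\Delta_j|^q\le8\,\mathbb E\Sigma_j^q$. The Efron–Stein inequality and (5.2) therefore give

$$\sum_ja_j\ge t^2-8\cdot9^{3d}\gamma|t|^q\ge t^2/2.$$

So the sum of $a_j$ over some coset of $5\mathbb Z^d$ is at least $2c_1t^2$. Delete from this coset its $3^d$ sites within distance $7$ of $m$, and call the remaining set $J$. Then

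$$\sum_{j\in J}a_j\ge2c_1t^2-3^d/2.$$

Integrate first over $(\omega_j)_{j\in J}$. Neither $V$ nor $W-\sum_{j\in J}U_j$ involves these variables, and each $U_j$ with $j\in J$ involves only its own $\omega_j$ among them. Hence

$$|\mathbb E[Ve^{itW}]|\le\mathbb E\Big[|V|\prod_{j\in J}\psi_j\Big]=\mathbb E|V|\prod_{j\in J}\mathbb E\psi_j.$$

The equality holds because $V$ and the $\psi_j$, $j\in J$, depend on pairwise disjoint sets of sites. By (5.3), the last product is at most $e^{3^d/4}e^{-c_1t^2}$. ∎

**Lemma 5.2.** *Let $\phi(t):=\mathbb Ee^{itW}$. If $\gamma|t|^{q-2}\le c_0$, then*

$$|\phi(t)-e^{-t^2/2}|\le C\gamma|t|^qe^{-c_1t^2}.$$

*Proof.* Put

$$Y_j:=\sum_{|k-j|\le2}X_k,\qquad Z_j:=\sum_{|k-j|\le4}X_k,\qquad b_j:=\mathbb E[X_jY_j].$$

Then $X_j$ is independent of $W-Y_j$, and $X_jY_j$ is independent of $W-Z_j$. In particular, $\sum_jb_j=\mathbb EW^2=1$. Define

$$V_j:=iX_j\big(1-e^{-itY_j}-itY_j\big)-t(X_jY_j-b_j)\big(1-e^{-itZ_j}\big).$$

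This variable has range $5$ at $j$. Multiplying out,

$$V_je^{itW}=(iX_j+tb_j)e^{itW}-iX_je^{it(W-Y_j)}+t(X_jY_j-b_j)e^{it(W-Z_j)}.$$

The last two terms have mean zero, by independence. Summing over $j$ gives

$$\phi'(t)+t\phi(t)=\sum_j\mathbb E[V_je^{itW}].\tag{5.4}$$

For real $x$ we have $|1-e^{-ix}-ix|\le2|x|^{q-1}$ and $|1-e^{-ix}|\le2|x|^{q-2}$. Moreover $|X_j|$, $|Y_j|$ and $|Z_j|$ are at most $\Sigma_j$, and $\mathbb E\Sigma_j^2\,\mathbb E\Sigma_j^{q-2}\le\mathbb E\Sigma_j^q$. Hence

$$\mathbb E|V_j|\le6|t|^{q-1}\mathbb E\Sigma_j^q.$$

Now (5.4), Lemma 5.1 and (5.2) give

$$\Big|\frac{d}{dt}\big(e^{t^2/2}\phi(t)\big)\Big|\le C\gamma|t|^{q-1}e^{(1/2-c_1)t^2}.$$

The right side increases with $|t|$. Integrate from $0$ to $t$ and multiply by $e^{-t^2/2}$. ∎

### 5.2. Reduction to local functions

Multiplying $\xi$ and $g_p$ by a positive constant changes neither (1.3) nor either side of (1.6). So we may assume that $\operatorname{Var}H_\lambda=1$.

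Let $\rho:=\beta\log\lambda$, where $\beta\ge2$ is a constant chosen below. For $j\in\mathbb Z^d$, put

$$Q_j:=\rho\,(j+[0,1)^d),\qquad\omega_j:=\eta\cap Q_j,\qquad S_j:=\sum_{x\in\omega_j}\xi(x,\eta).$$

The $\omega_j$ are independent. The number $n$ of cubes meeting $D$ is at most $2^d\lambda$. By Lemma 3.1,

$$\gamma:=\sum_j\mathbb E|S_j|^q\le C\rho^{d(q-1)}\int_Dg_p(\delta(x))^q\kappa_\ell(x)\,dx.$$

It is thus enough to prove $d_\lambda\le C\gamma$. Since $d_\lambda\le1$, we may assume that $\gamma$ is less than a small constant; in particular $\|S_j\|_q\le1$. On the other hand, $1\le\sum_j\|S_j\|_q\le n^{1-1/q}\gamma^{1/q}$, so

$$\gamma\ge n^{-2}\ge c\lambda^{-2}.\tag{5.5}$$

Define

$$X_j:=\mathbb E\big[S_j\,\big|\,\omega_k,\ |k-j|\le1\big]-\mathbb ES_j.$$

This variable is centered, has range $1$ at $j$, and satisfies $\|X_j\|_q\le2\|S_j\|_q$.

Let $S_j'$ be the value of $S_j$ after all $\omega_k$ with $|k-j|>1$ are replaced by independent copies. Then $S_j'$ has the same law as $S_j$, and

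$$S_j-\mathbb ES_j-X_j=\mathbb E[S_j-S_j'\mid\eta].$$

The replacement leaves $B_\rho(x)$ untouched for every $x\in Q_j$. By the Mecke formula and (1.3), $P[S_j\ne S_j']\le C\rho^de^{-c\rho}$. The inequalities of Jensen and Hölder now give

$$\|S_j-\mathbb ES_j-X_j\|_2\le2\|S_j\|_q\,P[S_j\ne S_j']^{1/2-1/q}\le C\lambda^{-5},$$

provided $\beta$ is large enough in terms of $q$ and the constants in (1.3). Summing over the $n$ cubes and using (5.5), we get

$$\Big\|H_\lambda-\mathbb EH_\lambda-\sum_jX_j\Big\|_2\le C\lambda^{-4}\le C\gamma^2.$$

Hence $s:=\|\sum_jX_j\|_2$ satisfies $|s-1|\le C\gamma^2\le1/2$. The sum $W:=\sum_jX_j/s$ has variance one, and

$$\|H_\lambda-\mathbb EH_\lambda-W\|_2\le C\gamma^2,\qquad\sum_j\mathbb E|X_j/s|^q\le64\gamma.$$

Put $T:=c_0/(64\gamma)$, which is at least $1$ for small $\gamma$. If $|t|\le T$, then $|t|^{q-2}\le T$, so Lemma 5.2 applies to $W$ with $64\gamma$ in place of $\gamma$. It gives

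$$\big|\mathbb Ee^{it(H_\lambda-\mathbb EH_\lambda)}-e^{-t^2/2}\big|\le C\gamma|t|^qe^{-c_1t^2}+C\gamma^2|t|.$$

By (5.1),

$$d_\lambda\le C(\gamma+\gamma^2T+T^{-1})\le C\gamma.$$

This proves (1.6).

Finally, (1.7) says that $\int_{\delta\le u}\kappa_\ell\le Cu\,\ell^{d-1}$ for all $u>0$. Under exponential decay,

$$\int_Dg_p(\delta)^q\kappa_\ell\le C\int_0^\infty e^{-cu}\Big(\int_{\delta\le u}\kappa_\ell\Big)\,du\le C\lambda^{(d-1)/d},$$

and (1.8) follows from (1.6). ∎
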